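# Generators and relations for the shallow mod 2 Hecke algebra in every prime level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monsky and Deo–Medvedovsky determined the shallow mod 2 Hecke algebra in levels 3 and 5. We determine its local factor at the trivial representation in every odd prime level $N$, together with its 2-adic lift. The mod 2 algebra has a presentation with five generators and five relations, is Cohen–Macaulay of dimension 2, and equals a universal pseudodeformation ring, nilpotents included. Monsky's presentation holds if and only if $N\equiv\pm3\pmod 8$.

## 1. Introduction

For odd $M$, let $\bar K(M)\subset\mathbb F_2[[q]]$ be the space of series with only odd exponents that are reductions of modular forms on $\Gamma_0(M)$ and are killed by a power of each $T_p$, $p\nmid 2M$. For $M=1,3,5$ the last condition is automatic. Let $\bar{\mathbf T}(M)$ be the completed algebra generated on $\bar K(M)$ by these $T_p$ and the $U_\ell$, $\ell\mid M$.

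Fix an odd prime $N$. Put $\bar{\mathbf T}=\bar{\mathbf T}(N)$, and let $\bar A\subset\bar{\mathbf T}$ be the closed subalgebra generated by the $T_p$. This is the local factor of the shallow Hecke algebra at the trivial representation. Let $A\subset\mathbf T$ be the analogous algebras for 2-adic forms of weight 2 and tame level $\Gamma_0(N)$, defined in §3.

### Previous results

Nicolas and Serre [NS] proved that $\bar{\mathbf T}(1)=\mathbb F_2[[T_3,T_5]]$. For $N=3,5$, Monsky [Mo] proved that
$$\bar A\cong \mathbb F_2[[\mathsf A,\mathsf B,\mathsf C,\mathsf D]]/(\mathsf A^2,\mathsf A\mathsf C,\mathsf B\mathsf C).\tag{M}$$

Deo and Medvedovsky [DM2] proved (M) for the same two levels by deformation theory. For every $N$ they defined a universal ring $\mathcal R(N)$ of pseudodeformations of "level-$N$ shape", which surjects onto $\bar A$. For $N=3,5$ they showed that this map is an isomorphism on reduced quotients, and they proved an $R=\mathbf T$ theorem after adjoining $U_N$. They note that in most levels the best known dimension bound modulo 2 is $\dim\ge1$.

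To my knowledge, $\bar A$ has not been determined for any prime $N>5$. The structure theorems of [BK, De] concern characteristic at least 5. The residually reducible modularity theorems of [SW, Pa, DT] concern odd characteristic and work up to nilpotents.

### New results

Let $\varepsilon$ be the 2-adic cyclotomic character. Let $G$ be the Galois group of the maximal pro-2 extension of $\mathbb Q$ unramified outside $2N\infty$. Choose in $G_{\mathbb Q}$:

- a complex conjugation $c$;
- an arithmetic Frobenius $\sigma$ and a generator $\tau$ of pro-2 tame inertia, in one decomposition group at $N$;
- an element $x$ with $u:=\varepsilon(x)\equiv\pm3\pmod 8$.

Then $c,x,\tau$ give a basis of the Frattini quotient $\mathrm{Gal}(\mathbb Q(\zeta_8,\sqrt N)/\mathbb Q)$ of $G$. So the free pro-2 group $F$ on $c,x,\tau$ surjects onto $G$. Choose any lift of $\sigma$ to $F$. Put
$$P=\mathbb Z_2[[X,Y,b_1,b_2,b_3]]/(\Phi),\qquad \Phi=b_3^2-b_2^2+ub_1^2-Xb_1b_3+Yb_1b_2 .$$
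Write $(e_1,e_2,e_3)=(c,x,cx)$. By Lemma 2.1 there is a unique pseudorepresentation $t:F\to P$ of determinant $\varepsilon$ such that
$$t(c)=0,\quad t(\tau)=2,\quad t(x)=X,\quad t(cx)=Y,\quad \beta(e_i)=b_i,$$
where $\beta(h):=t(h\tau)-t(h)$. Define
$$f=t(\sigma),\qquad g=\beta(\sigma),\qquad w_i=Nfb_i-(N+1)\beta(e_i\sigma),\qquad R=P/(g,w_1,w_2,w_3).$$

**Theorem A.** *Let $N$ be any odd prime.*

1. *There is an isomorphism $R\cong A$ sending $t(\mathrm{Frob}_p)$ to $T_p$. Moreover*
$$\bar A=A/2A\cong\mathbb F_2[[X,Y,b_1,b_2,b_3]]/(\Phi,\ g,\ fb_1,\ fb_2,\ fb_3).$$
2. *$A$ and $\bar A$ are Cohen–Macaulay, of dimensions 3 and 2.*
3. *$A$ is universal for pseudorepresentations of $G$ with determinant $\varepsilon$ and $t(c)=0$, $t(\tau)=2$, $t(\sigma\tau)=t(\sigma)$. In particular $\mathcal R(N)\cong\bar A$.*
4. *$\mathbf T\cong A[v]/\big(v^2-fv+N,\ vb_i-\beta(e_i\sigma)\big)_{i=1,2,3}$, with $U_N=f-v$.*

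**Corollary B.** *If $N\equiv\pm3\pmod 8$, then*
$$A\cong\mathbb Z_2[[X,Y,b,b']]/\big(b^2-b'^2,\ Xb-(N+1)b',\ Xb'-(N+1)b\big),$$
*and (M) holds. Choose primes different from $N$ as follows:*

- *$p_1\equiv N\pmod 8$;*
- *$p_2\equiv7\pmod 8$ with $\left(\frac{-p_2}{N}\right)=-1$;*
- *$p_3\equiv p_4\equiv-N\pmod 8$ with $\left(\frac{p_3p_4}{N}\right)=-1$.*

*Then the four $T_{p_i}$ generate $\bar A$, and $\mathsf A,\mathsf B,\mathsf C$ can be taken to have leading forms $T_{p_2}+T_{p_3}+T_{p_4}$, $T_{p_2}$, $T_{p_1}$.*

The choices $(11,7,5,13)$ for $N=3$ and $(13,7,3,11)$ for $N=5$ give Monsky's theorem. In general the dependence of the relations on $\sigma$ cannot be removed.

**Corollary C.** *The ring $\bar A$ is never reduced. Its embedding dimension is 5 if $N\equiv1\pmod 8$, and 4 otherwise. If $N\equiv\pm1\pmod 8$, then (M) is false. The primes $N\equiv1\pmod 8$ give infinitely many non-isomorphic rings $\bar A$.*

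### Method

We show that $R$ is Cohen–Macaulay and that each of its components contains a branch of the level one curve $T_N=0$ modulo 2. It then suffices to compare $R$ and $A$ at the generic points of these branches.

To do so we lift mod 2 forms on $\Gamma_0(N)$ to forms with quadratic character, in the spirit of Taylor's Ihara avoidance [Ta]. If $\sigma$ acts trivially along the branch, we also patch and localize at a one-dimensional prime, following Skinner–Wiles [SW]. Patching of Galois groups also appears in [DT]. The trace relations involving $U_\ell$ are of the kind used in [CS, WWE, DM2].

## 2. The ring $R$

### Pseudorepresentations

A pseudorepresentation of a group $H$ over a ring $B$ is a pair $(t,d)$, where $d:H\to B^\times$ is a character and
$$t(1)=2,\qquad t(ab)=t(ba),\qquad t(a)t(b)=t(ab)+d(a)t(a^{-1}b).$$
These are Chenevier's two-dimensional determinants [Ch, Lemma 1.9]. For pro-2 groups and profinite local coefficient rings, we require continuity. We use two further results of [Ch].

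- A finitely generated pro-2 group has a Noetherian universal pseudodeformation ring (Propositions 3.3 and 3.7).
- Over a complete local ring $B$, a pseudorepresentation whose reduction comes from an absolutely irreducible representation over the residue field comes from a surjection $B[H]\to M_2(B)$ (Theorem 2.22).

Extend $t$ linearly to $B[H]$ and put $\bar a=t(a)-a$. Modulo the ideal $\{a:t(aH)=0\}$ we have $\bar a=d(a)a^{-1}$ for $a\in H$, and hence $\overline{ab}=\bar b\,\bar a$. Thus, modulo this ideal,
$$a^2=t(a)a-d(a)\ \ (a\in H),\qquad ab+ba=t(a)b+t(b)a+t(ab)-t(a)t(b).\tag{2.1}$$
So the trace of a word in given generators is a universal polynomial in the traces of their ordered squarefree products, their determinants, and the inverses of their determinants.

Call a pseudorepresentation of $F$ *admissible* if $d=\varepsilon$, $t(c)=0$ and $t(\tau)=2$. Put $n=\tau-1$, so that $\beta(h)=t(hn)$. In the admissible case, (2.1) gives
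$$n^2=0,\qquad nh=\bar hn+\beta(h),\qquad nhn=\beta(h)n.\tag{2.2}$$

Put $O=\mathbb Z_2[[X,Y]]$, $\bar O=O/2O$ and $I_P=(b_1,b_2,b_3)\subset P$. The equation $\Phi=0$ is a form of the classical Fricke relation.

**Lemma 2.1.** *$P$ is a domain and is the universal ring for admissible pseudorepresentations. The universal pseudorepresentation is the trace of a representation over $\mathrm{Frac}\,P$.*

*Proof.* Given an admissible pseudorepresentation, define $X,Y,b_i$ as in §1. By (2.2),
$$b_3n=ncxn=(b_1x-b_2c)n.$$
Multiply on the left by $cx$ and take traces. Since $cxc=X+Yc-x$ and $cx^2=Xcx-uc$, this gives $\Phi=0$.

The quadratic form $\Phi$ is monic in $b_3$ and nondegenerate over $\mathrm{Frac}\,O$. So $\mathrm{gr}_{I_P}P=O[b_1,b_2,b_3]/(\Phi)$ is a domain, and hence so is $P$. Over $\mathrm{Frac}\,P$, put $y=(X^2-Y^2)/4-u$ and
$$c=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad x=\begin{pmatrix}(X+Y)/2&1\\ y&(X-Y)/2\end{pmatrix}.$$
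Then $1,c,x,cx$ is a basis of the matrix algebra. Let $n$ be the matrix with $\mathrm{tr}\,n=0$ and $\mathrm{tr}(e_in)=b_i$. Direct calculation gives $4y\det n=\Phi=0$. Put $\tau=1+n$.

By (2.1), the $P$-span $\mathcal E$ of the eight products $c^ix^j\tau^k$, with $i,j,k\in\{0,1\}$, is an algebra whose traces lie in $P$. Modulo the maximal ideal of $P$, it is commutative and generated by elements of square 1. So $\mathcal E^\times$ is a pro-2 group, and we obtain a continuous map $F\to\mathcal E^\times$. Its trace is admissible. Universality follows from the polynomial formulas for traces of words and continuity. ∎

### Level one

The ring $\bar{\mathbf T}(1)$ carries a pseudorepresentation with $t(\mathrm{Frob}_p)=T_p$, $d=1$ and $t(c)=0$. It factors through the quotient of $G$ in which $\tau=1$ [Be]. We obtain a surjection $\bar O\to\bar{\mathbf T}(1)$, which is an isomorphism by [NS]. We identify these rings.

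Let $E\subset\mathcal E$ be the $O$-algebra with basis $1,c,x,cx$. Let $\sigma^0\in E$ be the image of $\sigma$ under the retraction $\tau\mapsto1$ of $F$, and put $f_0=t(\sigma^0)\in O$. Then $f_0\bmod 2$ is $T_N$. This is nonzero, because the mod 2 form $(q+q^9+q^{25}+\cdots)^N$ has $N$th coefficient 1.

We have $\beta(\mathcal E)=I_P$ and $\sigma-\sigma^0\in\mathcal En\mathcal E$. So (2.2) gives
$$f\equiv f_0\pmod{I_P},\qquad \beta(e\sigma)\equiv\beta(e\sigma^0)\pmod{I_P^2}\quad(e\in E).\tag{2.3}$$
Since $f_0\notin2O$, the element $\sigma^0$ is not scalar. Hence $g\ne0$ in $I_P/I_P^2\cong E/O$. Therefore $P'=P/(g)$ is Cohen–Macaulay of dimension 4. Put $I=I_PP'$, so that $P'/I=O$.

### Depth and components

**Lemma 2.2.** *There is a $P'$-linear endomorphism $S$ of $I$ with $S\beta(h)=\beta(h\sigma)$ for all $h\in\mathcal E$. It satisfies $S^2-fS+N=0$.*

*Proof.* We must show that $\beta(h)\in gP$ implies $\beta(h\sigma)\in gP$. Since $\beta(\sigma^2)=fg$, we may subtract a multiple of $\sigma$ from $h$ and assume $\beta(h)=0$.

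Then $nhn=0$, so $h$ preserves the line $\ker n=\mathrm{im}\,n$. Thus $hn=\mu n$ with $\mu\in\mathrm{Frac}\,P$. We have $\mu b_i=\beta(e_ih)\in P$, and $b_1,b_2$ is a regular sequence in $P$. Hence $\mu\in P$.

By (2.2), $nh=(t(h)-\mu)n$. So $\beta(h\sigma)=t(nh\sigma)=(t(h)-\mu)g$. The quadratic equation for $S$ follows from that for $\sigma$. ∎

Put $w=Nf-(N+1)S$. Then $R=P'/wI$, and $J=I/wI$ is an ideal of $R$ with $R/J=O$.

A **crossing prime** is a height one prime of $\bar O$ containing $T_N$, or its preimage in $R$.

**Proposition 2.3.** *$J$ and $R$ are Cohen–Macaulay of dimension 3. Every associated prime of $J$ is contained in a crossing prime.*

*Proof.* Put $z=Nf_0-(N+1)\sigma^0$. By (2.3), $\beta$ induces a surjection $E/(O+Ez)\to J/J^2$. We have
$$t(z)=(N-1)f_0,\qquad z\bar z=N\big((N+1)^2-f_0^2\big).$$
So $J/J^2$ is supported on $Z=V\big((N+1)^2-f_0^2\big)\subset\mathrm{Spec}\,O$. This set has dimension 2, and its characteristic 2 part has dimension 1.

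Let $\mathfrak r\in Z$ have characteristic 0. Over the residue field of $\mathfrak r$, the element $z$ is a nonzero multiple of an idempotent of trace 1. Right multiplication by $a$ on $E$ has trace $2t(a)$. So over this field $Ez$ has dimension 2, and it does not contain 1. By Nakayama's lemma, $J_{\mathfrak r}$ is a principal ideal of $R_{\mathfrak r}$.

Now let $\mathfrak q\in\mathrm{Supp}\,J$ satisfy $\dim R/\mathfrak q\ge3$, and let $\mathfrak r$ be minimal over $\mathfrak q+J$. Then $\mathfrak r\in Z$. We apply Krull's height theorem in the complete local domain $R/\mathfrak q$.

- Suppose $2\in\mathfrak r$. Since $b_3^2\in(b_1,b_2)$, we have $1\ge\dim R/\mathfrak r\ge\dim R/\mathfrak q-2$. So $\dim R/\mathfrak q=3$, and $\mathfrak r$ is a crossing prime.
- Suppose $2\notin\mathfrak r$. Since $J_{\mathfrak r}$ is principal, we have $2\ge\dim R/\mathfrak r\ge\dim R/\mathfrak q-1$. So $\dim R/\mathfrak q=3$, and any prime minimal over $\mathfrak r+(2)$ is a crossing prime.

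In particular $\dim J\le3$. So $w$ is surjective, hence bijective, at every minimal prime of $P'$. Since $P'$ has no embedded primes, $w$ is injective on $I$.

The sequence $0\to I\to P'\to O\to0$ gives $\mathrm{depth}\,I=4$. Hence $\mathrm{depth}\,J\ge3$, and then $\mathrm{depth}\,R\ge3$. All associated primes of $J$ therefore have dimension 3, and the two cases above apply to them. ∎

The endomorphism $S$ descends to $J$. In $R[v]/(v^2-fv+N)=R\oplus Rv$, the elements $va-Sa$ with $a\in J$ form an ideal, because
$$v(va-Sa)=va'-Sa'\quad\text{for }a'=(f-S)a.$$
This ideal meets $R$ trivially. Let $\widetilde R$ be the quotient by it. We obtain an exact sequence of $R$-modules
$$0\to R\to\widetilde R\to O\to0.\tag{2.4}$$
The prime $J$ lies in every crossing prime. So Proposition 2.3 shows that *every associated prime of the $R$-module $\widetilde R$ lies in a crossing prime.*

## 3. Hecke algebras

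Let $\chi$ be the trivial or the quadratic character modulo $N$. Put $k=2$ if $\chi$ is even and $k=3$ if it is odd. Let $m\ge1$, and let $L=\ell_1\cdots\ell_r$ be a product of $r\ge0$ distinct primes $\ell_i\ne N$ with $\ell_i\equiv1\pmod{2^{m+1}}$. Let $\Delta\cong(\mathbb Z/2^m)^r$ be the corresponding quotient of $(\mathbb Z/L)^\times$.

Let $\mathcal M_j(L,\chi)$ be the module of weight $j$ forms on $\Gamma_1(NL)$, with coefficients in $\mathbb Z_2$, on which $(\mathbb Z/N)^\times$ acts by $\chi$ and $(\mathbb Z/L)^\times$ acts through $\Delta$. For the integrality and base change properties of such modules, see [DI, §12]. Let $\mathcal V$ be the 2-adic closure of
$$\bigcup_jE_4^{-j}\mathcal M_{k+4j}(L,\chi)\subset\mathbb Z_2[[q]].$$
Then $\mathcal V/2^i$ is the union of the images in $(\mathbb Z/2^i)[[q]]$ of the $\mathcal M_j(L,\chi)$ with $j$ large and $j\equiv k\pmod{2^{i+2}}$. So $\Delta$, the $T_p$ with $p\nmid2NL$, and the $U_\ell$ with $\ell\mid2NL$ all act on $\mathcal V$.

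Let $K$ be the direct summand of $\ker(U_2|\mathcal V)$ on which all the $T_p$ are topologically nilpotent. Let $\mathbf T(L,\chi)$ be the profinite algebra generated on $K\otimes\mathbb Q_2/\mathbb Z_2$ by $\Delta$, the $T_p$, and the $U_\ell$ with $\ell\mid NL$. Put $\mathbf T=\mathbf T(1,1)$, and let $A$ be its closed subalgebra generated by the $T_p$.

Let $G_L$ be the Galois group of the maximal pro-2 extension unramified outside $2NL\infty$. For $\ell\mid NL$, choose a Frobenius $\sigma_\ell$ and an inertia generator $\tau_\ell$ in one decomposition group. Thus $\sigma_\ell\tau_\ell=\tau_\ell^\ell\sigma_\ell$.

**Lemma 3.1.** *The ring $\mathbf T(L,\chi)$ is local with residue field $\mathbb F_2$. It carries a pseudorepresentation of $G_L$ with $t(\mathrm{Frob}_p)=T_p$, $d=\varepsilon^{k-1}\chi\langle\cdot\rangle$ and $t(c)=0$, where $\langle\cdot\rangle:G_L\to\Delta$ is the natural character. For $\ell\mid NL$ put $v_\ell=t(\sigma_\ell)-U_\ell$. Then, for all $h$,*
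$$t(\tau_\ell)=1+d(\tau_\ell),\qquad v_\ell^2-t(\sigma_\ell)v_\ell+d(\sigma_\ell)=0,\qquad t\big(h(\sigma_\ell-v_\ell)(\tau_\ell-1)\big)=0.$$
*If $\chi\neq1$, then also $t(h\sigma_N\tau_N)=t(h\tau_N\sigma_N)$.*

*Proof.* It suffices to work in a classical weight $j>2$ and pass to the limit. The semisimple Galois representations of the relevant eigenforms have trivial semisimplified reduction, so they have pro-2 image. By Chebotarev's theorem their traces give a pseudorepresentation over the Hecke algebra.

The identities can be checked over $\overline{\mathbb Q}_2$, on the oldspace of each newform or primitive Eisenstein series. The level is squarefree, so there are three cases at $\ell$. For cusp forms they are given by local-global compatibility [Ca]; for Eisenstein series they are immediate.

- The primitive level is prime to $\ell$. Then $\tau_\ell$ acts trivially, and $U_\ell$ satisfies the characteristic polynomial of $\sigma_\ell$.
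- The form is Steinberg at $\ell$. The local representation is an extension of $\lambda$ by $\varepsilon\lambda$, with $\lambda$ unramified and $\lambda(\sigma_\ell)=U_\ell$.
- The nebentypus is ramified at $\ell$. The local representation is $\lambda\oplus\lambda'$, with $\lambda$ unramified and $\lambda(\sigma_\ell)=U_\ell$.

The identities hold in each case. If $\chi\ne1$, only the third case occurs at $N$. Finally, the quadratic relation forces $U_\ell\equiv1$ modulo any maximal ideal, which proves locality. ∎

**Lemma 3.2.** *$\mathbf T(L,\chi)$ has no 2-torsion, and*
$$\mathrm{Tor}_1^{\mathbb Z_2[\Delta]}(\mathbf T(L,\chi),\mathbb F_2)=0,\qquad \mathbf T(L,\chi)\otimes_{\mathbb Z_2[\Delta]}\mathbb F_2=\bar{\mathbf T}(NL).$$

*Proof.* Let $\ell\ge5$ be prime. The group $(\mathbb Z/\ell)^\times/\pm1$ acts freely on the affine curve obtained from $X_1(\ell)_{\mathbb F_2}$ by removing the supersingular points. Indeed, an ordinary elliptic curve in characteristic 2 has only the automorphisms $\pm1$, and the cusps form two free orbits.

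So some regular function on this curve has trace 1. Multiply it by a large even power of the Hasse invariant and lift to characteristic 0. This gives a form $h_\ell$ on $\Gamma_1(\ell)$ with
$$\sum_{a\in(\mathbb Z/\ell)^\times/\pm1}\langle a\rangle h_\ell\equiv1\pmod2.$$

There is also a form $\Theta\equiv1\pmod 2$ of level $N$ and quadratic character. For $N\equiv1\pmod4$, take $\sum_a\left(\frac aN\right)\langle a\rangle h_N$. For $N\equiv3\pmod 4$, take the theta series of a positive binary form of discriminant $-N$.

Multiplying by $\Theta$, $E_4$ and $E_6$ shows that the Hecke module $\bar{\mathcal V}=\mathcal V/2$ is independent of $\chi$. It is the ring of reductions of the forms in all the $\mathcal M_j(L,1)$.

A product of partial traces of the $h_{\ell_i}$ gives an element of this ring with $\Delta$-trace 1. Hence $\bar{\mathcal V}$ is projective over $\mathbb F_2[\Delta]$. Every invariant element is a trace, and so is the reduction of a form on $\Gamma_0(NL)$.

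Since $U_2(\varphi^2)=\varphi$ modulo 2, the operator $U_2$ is surjective on $\bar{\mathcal V}$, hence on $\mathcal V$. It follows that $K/2$ is the part of $\ker(U_2|\bar{\mathcal V})$ on which the $T_p$ are locally nilpotent, and is a $\Delta$-summand of $\bar{\mathcal V}$. Thus $K/2$ is free over $\mathbb F_2[\Delta]$, with invariants $\bar K(NL)$.

The pairing $(T,\varphi)\mapsto a_1(T\varphi)$ is nondegenerate on both sides, because $a_1(T_j\varphi)=a_j(\varphi)$ for odd $j$. So $\mathbf T(L,\chi)$ is the Pontryagin dual of $K\otimes\mathbb Q_2/\mathbb Z_2$, and has no 2-torsion. Its reduction modulo 2 is dual to a free $\mathbb F_2[\Delta]$-module, so is flat over $\mathbb F_2[\Delta]$. The coinvariants of this reduction are dual to $\bar K(NL)$, so act faithfully on it. ∎

**Lemma 3.3.** *Let $M\in\{1,N\}$, and let $L'$ be squarefree and prime to $2M$. Restriction to oldforms gives a surjection*
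$$\bar{\mathbf T}(ML')\to\bar{\mathbf T}(M)[v_\ell:\ell\mid L']/(v_\ell^2+T_\ell v_\ell+1),\qquad U_\ell\mapsto T_\ell+v_\ell=v_\ell^{-1}.$$
*Its kernel is killed by $\prod_{\ell\mid L'}(U_\ell^2+1)$.*

*Proof.* Write $V_j\varphi=\varphi(q^j)$. By Chebotarev, the $T_\ell$ with $\ell\mid L'$ are not needed to generate $\bar{\mathbf T}(M)$. So the target acts on the oldspace $\sum_{j\mid L'}V_j\bar K(M)$, with the same image as the source.

This action is faithful. Write a nonzero element as $\sum_{j\mid L'}y_jU_j$ with $y_j\in\bar{\mathbf T}(M)$. Take $j$ maximal with $y_j\neq0$, and $\varphi$ with $a_1(y_j\varphi)\ne0$. The element sends $V_j\varphi$ to a form with nonzero first coefficient. This gives the surjection.

In each weight, the Atkin–Lehner involution $W_\ell$ preserves 2-integral forms. Modulo 2, $U_\ell+W_\ell$ removes $\ell$ from the level, and $W_\ell=V_\ell$ on forms of level prime to $\ell$ [DM1, §§3–5]. The identity
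$$U_\ell^2+1=(U_\ell+W_\ell)U_\ell+W_\ell(U_\ell+W_\ell)$$
shows that $\prod(U_\ell^2+1)$ sends every mod 2 form to a sum of $V_j\varphi_j$ with $\varphi_j$ of level $M$.

The projection $\varphi\mapsto\varphi+(U_2\varphi)^2$ to odd series and the projection to the locally nilpotent part preserve levels and commute with the $V_j$. So $\prod(U_\ell^2+1)$ maps $\bar K(ML')$ into the oldspace, as required. ∎

Consider any admissible pseudorepresentation that factors through $G$ and has $g=0$. Since $\tau^N=1+Nn$, it satisfies $\sigma n=Nn\sigma=N\bar\sigma n$. So
$$(N+1)\beta(h\sigma)=Nf\beta(h)\quad\text{for all }h.\tag{3.1}$$
Lemma 3.1, with $h=1$, shows that $g=0$ in $\mathbf T$. We therefore obtain a surjection
$$\widetilde R\to\mathbf T,\qquad v\mapsto f-U_N,$$
which carries $R$ onto $A$. Sections 4 and 5 prove the following.

**Proposition 3.4.** *The map $\widetilde R/2\to\bar{\mathbf T}$ is an isomorphism after localizing at any crossing prime.*

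## 4. Auxiliary primes

Fix a crossing prime $\mathfrak p$. The field $\kappa_0=\mathrm{Frac}(\bar O/\mathfrak p)$ is a local field of characteristic 2. Let $\kappa$ be a sufficiently large finite extension, with integers $\mathfrak o$ and uniformizer $\varpi$.

The level one pseudorepresentation modulo $\mathfrak p$ is the trace of a semisimple representation $\rho$. Explicitly, if $X\ne Y$ in $\kappa_0$, take
$$\rho(c)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho(x)=\begin{pmatrix}0&(X+Y)^{-1}\\X+Y&X\end{pmatrix}.$$
This is absolutely irreducible and defined over $\kappa_0$. If $X=Y$, take $\rho(c)=1$ and $\rho(x)$ diagonal.

As in Lemma 2.1, $\rho$ is continuous with pro-2 image. Being semisimple, it factors through the Galois group through which its pseudorepresentation factors. After conjugation we have $\rho:G_{\mathbb Q}\to SL_2(\mathfrak o)$, unramified outside $2\infty$.

**Lemma 4.1.** *We have $X\ne Y$ in $\kappa_0$. If $\rho(\sigma)=1$, then $\rho$ is not induced from a character.*

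*Proof.* The group $1+\varpi\mathfrak o$ is torsion-free, so a character with values in it is trivial if it is trivial on an open subgroup.

If $X=Y$, then $\rho=\psi\oplus\psi^{-1}$ for a character $\psi$ of $\mathbb Z_2^\times$. The condition $T_N\in\mathfrak p$ gives $\psi(N)=1$. Hence $\psi=1$ and $X=Y=0$, contradicting the height of $\mathfrak p$.

Suppose $\rho(\sigma)=1$ and $\rho$ is induced from a character $\psi$ of a quadratic field $K_0$. Then $K_0\subset\mathbb Q(\zeta_8)$. It is imaginary, because $\rho(c)$ is not diagonalizable, and it has class number one. Since $\rho(\sigma)=1$, the prime $N=\pi\bar\pi$ splits in $K_0$.

By class field theory, $\psi$ is a character of $(\mathcal O_{K_0}\otimes\mathbb Z_2)^\times$. It satisfies $\psi(\bar a)=\psi(a)^{-1}$ and $\psi(\pi)=1$. So it kills $\mathbb Z_2^\times$ and $\pi$. These topologically generate an open subgroup, since $\pi/\bar\pi$ is not a root of unity. Thus $\psi=1$, contradicting irreducibility. ∎

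For the rest of this section assume $\rho(\sigma)=1$. Write $\mathrm{adj}$ for the adjugate matrix.

**Lemma 4.2.** *There are $\gamma_1,\dots,\gamma_4\in\ker\varepsilon$, and eigenvalues $\alpha_i\ne1$ of $\rho(\gamma_i)$, such that the matrices $\eta_i=\mathrm{adj}(\rho(\gamma_i)-\alpha_i)$ form a basis of $M_2(\kappa)$.*

*Proof.* Let $W$ be the span over $\bar\kappa$ of all matrices of this kind. It is stable under conjugation by the image of $\rho$.

The commutator $[c,x]$ has trace $(X+Y)^2\ne0$, so has eigenvalues $\alpha^{\pm1}\neq1$. In an eigenbasis, $W$ contains the diagonal matrices. Its orthogonal $W^\perp$ for the trace form therefore consists of antidiagonal matrices.

If $\dim W^\perp=2$, then $\rho$ normalizes the diagonal algebra and is induced. If $\dim W^\perp=1$, then $W^\perp$ is spanned by a nilpotent matrix, because $\alpha^2\ne\alpha^{-2}$. Its kernel is then a stable line. Both cases contradict Lemma 4.1. ∎

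Put $\gamma_{i+4}=\tau\gamma_i$, $\alpha_{i+4}=\alpha_i$ and $\eta_{i+4}=\eta_i$. Let $\mathrm{ad}_m=M_2(\mathfrak o/\varpi^m)$, with the conjugation action of $\rho$.

**Lemma 4.3.** *For each $m\ge1$ there are distinct primes $\ell_1,\dots,\ell_8\neq N$, with product $L$, such that $\ell_i\equiv1\pmod{2^{m+1}}$ and $\rho(\sigma_{\ell_i})\equiv\rho(\gamma_i)\pmod{\varpi^m}$. They can be chosen so that there are cocycles $\xi_1,\dots,\xi_4:G_L\to\mathrm{ad}_m$, locally coboundaries at $2$ and $\infty$, with*
$$\xi_j(\tau)=0,\qquad \xi_j(\sigma)=\eta_j,\qquad \xi_j(\tau_{\ell_i})=\begin{cases}\eta_i&i\in\{j,j+4\},\\0&\text{otherwise.}\end{cases}$$

*Proof.* There are only finitely many $\mathrm{ad}_m$-valued cocycles unramified outside $2N\infty$. Take a finite Galois group through which all of them factor, as well as $\rho\bmod\varpi^m$ and $\varepsilon\bmod2^{m+1}$. By Chebotarev, choose $\ell_i$ and a decomposition group so that $\sigma_{\ell_i}=\gamma_i$ in this group.

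Choose an additive map $\lambda:\mathfrak o/\varpi^m\to\mathbb F_2=\mu_2$ such that $\lambda(ab)$ is a perfect pairing. Then $\langle a,b\rangle=\lambda(\mathrm{tr}\,ab)$ identifies $\mathrm{ad}_m$ with its Cartier dual.

Fix $j$, and put $\Sigma=\{2,\infty,N,\ell_j,\ell_{j+4}\}$. By Poitou–Tate duality, the image of $H^1(G_{\mathbb Q,\Sigma},\mathrm{ad}_m)$ in $\bigoplus_{p\in\Sigma}H^1(\mathbb Q_p,\mathrm{ad}_m)$ is its own annihilator. At an odd prime, the unramified classes are their own annihilator [Mi, I.4.10 and I.2.6]. The local pairing of an unramified class $\psi$ with a class $\psi'$ is $\langle\psi(\sigma_p),\psi'(\tau_p)\rangle$.

Prescribe the following local classes:

- zero at $2$ and $\infty$;
- at $N$, the unramified class $\sigma\mapsto\eta_j$;
- at $\ell_j$ and $\ell_{j+4}$, classes taking the inertia generator to $\eta_j$.

The last two classes exist because Frobenius fixes $\eta_j$ and $\mathrm{ad}_m$ is killed by 2.

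We want this collection to be global, up to unramified classes at $\ell_j$ and $\ell_{j+4}$. By duality, it suffices that it pair to zero with every global class $\psi$ unramified outside $2N\infty$. The pairing is
$$\langle\eta_j,\ \psi(\tau)+\psi(\gamma_j)+\psi(\tau\gamma_j)\rangle.$$
It vanishes because $\rho(\tau)=1$ and the characteristic is 2.

This gives $\xi_j$. It factors through $G_L$, since the semidirect product of $\mathrm{ad}_m$ with the image of $\rho\bmod\varpi^m$ is a 2-group. ∎

## 5. Proof of Proposition 3.4

The ring $R$ is universal for admissible pseudorepresentations of $F$ satisfying $g=0$ and (3.1). This description does not involve $x$, and neither does the construction of $\widetilde R$. After changing the basis of $F$, we may therefore assume that $x$ comes from inertia at 2.

Take $\chi$ to be the **quadratic** character. If $\rho(\sigma)\ne1$, put $r=0$ and $L_m=1$. If $\rho(\sigma)=1$, put $r=8$ and take $L_m$ from Lemma 4.3. Write $\mathbf T_m=\mathbf T(L_m,\chi)$.

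### Step 1. A common presentation

Let $F_r\supset F$ be the free pro-2 group on $c,x,\tau_0=\tau,\tau_1,\dots,\tau_r$. It surjects onto $G_{L_m}$ by $\tau_i\mapsto\tau_{\ell_i}$, where $\ell_0=N$. This is compatible with $G_{L_m}\to G$ and the retraction $F_r\to F$ killing $\tau_1,\dots,\tau_r$.

Lift $\sigma_{\ell_i}$ to $\sigma_{i,m}\in F_r$. The kernel of the retraction maps onto $\ker(G_{L_m}\to G)$. So we may arrange that $\sigma_{0,m}$ retracts to $\sigma$.

Let $\mathcal P$ be the universal pseudodeformation ring of $F_r$, with power series variables $v_0-1,\dots,v_r-1$ adjoined. Choose a surjection
$$\Lambda=\mathbb Z_2[[\delta_1-1,\dots,\delta_r-1,\ \mathbf z,\ v_0-1,\dots,v_r-1]]\to\mathcal P.$$
Here $\delta_i\mapsto d(\tau_i)$, and the finitely many variables $\mathbf z$ map to generators of the pseudodeformation ring. Let $\mathfrak m$ be the maximal ideal of $\Lambda$, and put
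$$\mathfrak b=(2,\delta_1-1,\dots,\delta_r-1),\qquad\omega=\prod_{i=1}^r(v_i^2+1).$$

By Lemma 3.1 we have $\mathbf T_m=\Lambda/\mathfrak a_m$, with $v_i\mapsto v_{\ell_i}$. The $\delta_i$ map to a basis of $\Delta$. The vanishing of Tor in Lemma 3.2 gives
$$\mathfrak a_m\cap\mathfrak b=\mathfrak b\mathfrak a_m+(\delta_1^{2^m}-1,\dots,\delta_r^{2^m}-1).\tag{5.1}$$

Let $\Lambda/\mathfrak c_m$ be the old quotient of $\mathbf T_m/\mathfrak b=\bar{\mathbf T}(NL_m)$ given by Lemma 3.3 with $M=N$. Then
$$\omega\mathfrak c_m\subset\mathfrak a_m+\mathfrak b\subset\mathfrak c_m.\tag{5.2}$$

The pseudorepresentation on this quotient is pulled back from that of $F$ over $\bar{\mathbf T}$. So $\mathfrak c_m/\mathfrak b$ is generated by the fixed ideal
$$\mathfrak c=\ker\big(\mathbb F_2[[\mathbf z,v_0-1]]\to\bar{\mathbf T}\big)$$
and the polynomials $v_i^2+\theta_{i,m}v_i+1$ for $1\le i\le r$. Here $\theta_{i,m}\in\mathbb F_2[[\mathbf z]]$ lifts $t(\sigma_{i,m})\in\bar{\mathbf T}$.

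### Step 2. The limit

By compactness, pass to a subsequence on which $\sigma_{i,m}\to\sigma_i$ and $\theta_{i,m}\to\theta_i$, and on which $\mathfrak a_m+\mathfrak m^j$ is eventually constant for every $j$. Let $\mathfrak a$ be the intersection of these eventual values. Every element of $\mathfrak a$ is a limit of elements $a_m\in\mathfrak a_m$, and every limit point of such a sequence lies in $\mathfrak a$. Put
$$\mathbf T_\infty=\Lambda/\mathfrak a,\qquad B_\infty=\bar{\mathbf T}[v_1,\dots,v_r]/(v_i^2+t(\sigma_i)v_i+1).$$
Taking limits in (5.2) gives a surjection $\mathbf T_\infty/\mathfrak b\to B_\infty$ whose kernel is killed by $\omega$.

Let $R_\infty$ be the quotient of $\mathcal P$ by the following relations, for $0\le i\le r$ and $h\in F_r$:
$$\begin{gathered}t(c)=0,\qquad d(c)=d(\tau_0)=-1,\qquad d(x)=u^{k-1},\\ t(\tau_i)=1+d(\tau_i),\qquad v_i^2-t(\sigma_i)v_i+d(\sigma_i)=0,\\ t\big(h(\sigma_i-v_i)(\tau_i-1)\big)=0,\qquad t(h\sigma_i\tau_i)=t(h\tau_i\sigma_i).\end{gathered}\tag{5.3}$$
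These hold in $\mathbf T_\infty$ by Lemma 3.1 and continuity. For the last relation with $i\ge1$, use the tame relation and the fact that $\ell_i\to1$ in $\mathbb Z_2$. So $R_\infty$ surjects onto $\mathbf T_\infty$.

The relations also hold, via the retraction, in
$$C=(\widetilde R/2)[v_1,\dots,v_r]/(v_i^2+t(\sigma_i)v_i+1).$$
For the last relation with $i=0$, note that $t(h\sigma\tau)-t(h\tau\sigma)=f\beta(h)=0$ in $R/2$, by (2.2). Using Lemma 3.3 with $M=1$ and $L'=N$, we get surjections
$$R_\infty/\mathfrak b\to C\to B_\infty\to O':=\bar O[v_0,\dots,v_r]/(v_i^2+t(\sigma_i)v_i+1)_{0\le i\le r}.\tag{5.4}$$
The composite to $B_\infty$ agrees with the map through $\mathbf T_\infty/\mathfrak b$.

For $i\ge1$ we have $\rho(\sigma_i)=\rho(\gamma_i)$. Let $\mathfrak P$ be the kernel of the map $O'\to\kappa$ that extends reduction modulo $\mathfrak p$ and sends $v_0\mapsto1$ and $v_i\mapsto\alpha_i$ for $i\ge1$. We use the same letter for its preimages. Then $\omega\notin\mathfrak P$. Also $\dim O'_{\mathfrak P}=1$, since $O'$ is finite free over $\bar O$.

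### Step 3. A lower bound for the dimension

We claim that
$$\omega(\mathfrak a\cap\mathfrak b)\subset\mathfrak b\mathfrak a.\tag{5.5}$$
Let $a\in\mathfrak a\cap\mathfrak b$, and write $a=\lim a_m$ with $a_m\in\mathfrak a_m$. The images $\bar a_m\in\mathfrak c_m/\mathfrak b$ tend to 0.

Apply Weierstrass division to $\bar a_m$, successively by the polynomials $v_i^2+\theta_{i,m}v_i+1$. These are distinguished in the variables $v_i-1$. The quotients and the remainder tend to 0, by compactness and the uniqueness of division by the limit polynomials.

The coefficients of the remainder lie in the fixed ideal $\mathfrak c$. The Artin–Rees lemma for $\mathfrak c$ therefore gives
$$\bar a_m\in\mathfrak m^{j_m}(\mathfrak c_m/\mathfrak b)\quad\text{with }j_m\to\infty.$$
By (5.2) there is $a_m'\in\mathfrak m^{j_m}\mathfrak a_m$ with $\omega a_m-a_m'\in\mathfrak a_m\cap\mathfrak b$. Now apply (5.1) and pass to a convergent subsequence. Since $a'_m\to0$ and $\delta_i^{2^m}\to1$, we get $\omega a\in\mathfrak b\mathfrak a$. This proves (5.5).

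Put $\Lambda_0=\mathbb Z_2[[\delta_1-1,\dots,\delta_r-1]]$. Then
$$\mathrm{Tor}_1^{\Lambda_0}(\mathbf T_\infty,\mathbb F_2)=(\mathfrak a\cap\mathfrak b)/\mathfrak b\mathfrak a,$$
which vanishes at $\mathfrak P$ by (5.5). By the local flatness criterion, $(\mathbf T_\infty)_{\mathfrak P}$ is flat over $\Lambda_0$. Its special fibre surjects onto $O'_{\mathfrak P}$. Hence
$$\dim(\mathbf T_\infty)_{\mathfrak P}\ge r+2.\tag{5.6}$$

### Step 4. Comparison at $\mathfrak P$

Let $\widehat R$ and $\widehat{\mathbf T}$ be the completed local rings of $R_\infty$ and $\mathbf T_\infty$ at $\mathfrak P$. We show that $\widehat R\to\widehat{\mathbf T}$ is an isomorphism.

By Lemma 4.1, the pseudorepresentation over $\widehat R$ comes from a surjection $\widehat R[F_r]\to M_2(\widehat R)$. Let $s_i$ and $n_i$ be the matrices of $\sigma_i-v_i$ and $\tau_i-1$. By (5.3),
$$s_in_i=n_is_i=0,\qquad\det s_i=\det n_i=0.\tag{5.7}$$
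Also $\mathrm{tr}\,n_0=-2$, and $\mathrm{tr}\,n_i=\delta_i-1$ for $i\ge1$.

If $s_i$ has a unit entry, then $n_i$ is a multiple of $\mathrm{adj}\,s_i$. To see this, reduce $s_i$ to $\mathrm{diag}(1,0)$ by row and column operations and use (5.7). For $i\ge1$ the trace of $s_i$ is a unit, so
$$n_i=(\delta_i-1)\,\mathrm{adj}(s_i)/\mathrm{tr}(s_i).\tag{5.8}$$

Let $\mathfrak j\subset R_\infty$ be generated by all $t(h(\tau_i-1))$, for $0\le i\le r$ and $h\in F_r$. Then $\mathfrak j\widehat R$ is generated by the entries of the $n_i$.

Modulo $\mathfrak j$ we have $2=0$, $d=1$ and $t(c)=0$, and the pseudorepresentation factors through the free pro-2 group on $c,x$. So $R_\infty/\mathfrak j$ is a quotient of $O'$. By (5.4),
$$R_\infty/\mathfrak j=\mathbf T_\infty/\mathfrak j=O'.\tag{5.9}$$

**Case 1: $\rho(\sigma)\ne1$.** Here $r=0$, and $s_0$ has a unit entry. So $n_0=b\,\mathrm{adj}\,s_0$ for some $b$. Then $\mathfrak j\widehat R=(b)$ and $b\,\mathrm{tr}(s_0)=-2$.

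Since $\widehat{\mathbf T}$ has no 2-torsion, $b$ is a nonzerodivisor on it. By (5.9), the map $\widehat R/b\to\widehat{\mathbf T}/b$ is an isomorphism. So the kernel $\mathfrak k$ of $\widehat R\to\widehat{\mathbf T}$ satisfies $\mathfrak k=b\mathfrak k$. Hence $\mathfrak k=0$.

**Case 2: $\rho(\sigma)=1$.** Here $r=8$, and all entries of $s_0$ and $n_0$ lie in the maximal ideal.

The polynomials defining $v_1,\dots,v_8$ are separable at $\mathfrak p$. So the maximal ideal of $O'_{\mathfrak P}$ is generated by $v_0-1$ and a generator of $\mathfrak p$. By (5.8) and (5.9), the ring $\widehat R/(\text{entries of }n_0)$ has embedding dimension at most $2+8=10$. We show that the four entries of $s_0$ are linearly independent in its cotangent space.

Pull the cocycles of Lemma 4.3 back to $F_r$. Since $F_r$ is free, they lift to $M_2(\mathfrak o)$. Passing to limit points gives continuous cocycles $\xi_j:F_r\to M_2(\mathfrak o)$ with
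$$\xi_j(\tau_0)=0,\qquad\xi_j(\sigma_0)=\eta_j,\qquad\xi_j(\tau_i)\in\{0,\eta_i\}\quad(i\ge1).$$

Consider the representation $(1+\iota\xi_j)\rho$ over $\kappa[\iota]$, where $\iota^2=0$. Its characteristic polynomials at $c$ and $x$ are those of $\rho$, by the local conditions at $\infty$ and 2. Send $v_0$ to 1. For $i\ge1$, send $v_i$ to the eigenvalue of $\sigma_i$ lifting $\alpha_i$.

All the relations (5.3) then hold. For $i=0$ we have $\tau_0-1\mapsto0$ and $\sigma_0-v_0\mapsto\iota\eta_j$. For $i\geq 1$, the matrix $\eta_i$ kills $\rho(\gamma_i)-\alpha_i$ on both sides.

We obtain four maps $\widehat R\to\kappa[\iota]$. They kill the entries of $n_0$, and the $j$th sends $t(h(\sigma_0-v_0))$ to $\iota\,\mathrm{tr}(\rho(h)\eta_j)$. Both the $\rho(h)$ and the $\eta_j$ span $M_2(\kappa)$. This proves the asserted independence.

It follows that the maximal ideal of $\widehat R$ is generated by the eight entries of $s_0,n_0$ and six further elements. Let $\kappa'$ be the residue field. By (5.7), the associated graded ring of $\widehat R$ is a quotient of
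$$\mathcal S=\kappa'[s,n,y_1,\dots,y_6]/(sn,\ ns,\ \det s,\ \det n),$$
where $s$ and $n$ are generic $2\times2$ matrices.

Regard $\mathrm{adj}\,s$ and $n$ as the two layers of a $2\times2\times2$ array. The relations say that its six face determinants vanish and that the four products along its long diagonals are equal. Over any field, these relations generate the prime ideal of the Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$. (They define the Hibi ring of the Boolean lattice of rank 3 [Hi].) So $\mathcal S$ is a domain of dimension $4+6=10$.

We have surjections $\mathcal S\to\mathrm{gr}\,\widehat R\to\mathrm{gr}\,\widehat{\mathbf T}$, and the last ring has dimension at least 10 by (5.6). Both maps are therefore isomorphisms. Hence $\widehat R\cong\widehat{\mathbf T}$.

### Step 5. Descent

By Step 4, and because $\omega\notin\mathfrak P$, the map $R_\infty/\mathfrak b\to B_\infty$ is an isomorphism at $\mathfrak P$. By (5.4), so is $C\to B_\infty$.

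This last map is the base change of $\widetilde R/2\to\bar{\mathbf T}$ along the finite free extension $\widetilde R/2\to C$. By faithful flatness, $\widetilde R/2\to\bar{\mathbf T}$ is an isomorphism at the prime below $\mathfrak P$. That is the only prime of $\widetilde R$ above $\mathfrak p$, since $(v-1)^2\equiv0$ modulo $\mathfrak p$. This proves Proposition 3.4. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Let $\mathfrak k=\ker(\widetilde R\to\mathbf T)$. By Lemma 3.2, $\mathbf T$ has no 2-torsion and $\mathbf T/2=\bar{\mathbf T}$. So $\mathfrak k/2\mathfrak k$ is the kernel of $\widetilde R/2\to\bar{\mathbf T}$.

By Proposition 3.4 and Nakayama's lemma, $\mathfrak k$ vanishes at every crossing prime. But every associated prime of $\mathfrak k\subset\widetilde R$ lies in a crossing prime. Hence $\mathfrak k=0$. This proves (4), and (2.4) gives $R\cong A$.

Since $\mathbf T/A\cong O$ has no 2-torsion, $A/2A$ embeds in $\bar{\mathbf T}$. So $A/2A=\bar A$. As $w_i\equiv fb_i\pmod2$, this proves (1). Statement (2) follows from Proposition 2.3, because 2 is a nonzerodivisor in $A$.

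A pseudorepresentation as in (3) satisfies (3.1), so it comes from a unique map out of $R$. Conversely, the pseudorepresentation over $R=A$ factors through $G$. This proves universality.

The universal pseudorepresentation over $\mathcal R(N)$ factors through $G$ by [Ch, Lemma 3.8]. By definition it has characteristic 2, determinant 1 and $t(c)=0$. It also satisfies $t(hh')=t(h)$ for $h$ in the decomposition group and $h'$ in the inertia group at $N$. We get surjections $R/2\to\mathcal R(N)\to\bar A$ whose composite is an isomorphism. ∎

For the corollaries, let $\mathfrak m$ denote the maximal ideal of $P/2$ or of a quotient of it. The identity $t(a^2h)=t(a)t(ah)+t(h)$ shows that $t(h)\bmod\mathfrak m^2$ depends only on the image of $h$ in $\mathrm{Gal}(\mathbb Q(\zeta_8,\sqrt N)/\mathbb Q)$.

**Proof of Corollary B.** Take $x=\sigma$. Then $u=N$, $f=X$ and $g=b_2$. Put $b=b_1$ and $b'=b_3/N$. Modulo $b_2$ we find
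$$w_1=N\big(Xb-(N+1)b'\big),\qquad w_2=0,\qquad w_3=-N\big(Xb'-(N+1)b\big).$$
Modulo $b_2$ and $w_1$, we have $\Phi=N(b^2-b'^2)$. This gives the presentation of $A$.

Modulo 2, take $\mathsf A=b+b'$, $\mathsf B=b$, $\mathsf C=X$ and $\mathsf D=Y$. Then (M) holds. Modulo $\mathfrak m^2$ we have
$$T_{p_1}=X,\qquad T_{p_2}=t(c\tau)=b,\qquad\{T_{p_3},T_{p_4}\}=\{t(c\sigma),t(c\sigma\tau)\}=\{Y,Y+b'\}.$$
The remaining assertions follow. ∎

**Proof of Corollary C.** Put $\bar I=I/2I$ and $\bar J=J/2J=\bar I/f\bar I$. Since $O$ has no 2-torsion, these are ideals of $P'/2$ and $\bar A$, with quotient $\bar O$ in both cases. The map $w$ is injective on $I$, and its cokernel $J\subset A$ has no 2-torsion. So $f$ is injective on $\bar I$. We have $\dim\bar J=2$ and $\dim\bar I=3$.

*Nilpotents.* On $\bar I$ we have $(S+1)^2=fS$, with $S$ invertible. So $S+1$ is injective but not surjective, and $(S+1)\bar I\supsetneq f\bar I$. Thus $(S+1)\bar J$ is a nonzero ideal of $\bar A$. Its square is zero, because
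$$(S+1)a\cdot(S+1)a'=a\,(S+1)^2a'=0\qquad(a,a'\in\bar J).$$

*Embedding dimension.* Only the relation $g$ can have a linear term. Modulo $\tau$, the class of $\sigma$ in the Frattini quotient is $1$, $c$, $x$ or $cx$. The linear term of $g$ is accordingly $0$, $b_1$, $b_2$ or $b_3$. The first case occurs exactly when $N\equiv1\pmod 8$.

*Failure of (M).* If $N\equiv\pm1\pmod8$, then one of $\sigma,\sigma\tau$ has class $1$ or $c$. So $f\in\mathfrak m^2$ in $P'/2$. The ring $P'/2$ is a three-dimensional complete intersection with one equation, $\Phi$, of order 2. Hence the Hilbert–Samuel multiplicities satisfy $e(\bar I)=e(P'/2)\ge2$. It follows that
$$e(\bar A)=1+e(\bar I/f\bar I)\ge1+2e(\bar I)\ge5.$$
The ring in (M) has multiplicity 3.

*Infinitely many rings.* The ideal $\bar J$ is a minimal prime of $\bar A$. By Theorem A, $\bar J/\bar J^2$ is the quotient of $(\bar O/T_N)^3$ by one element. If $a\in\bar O$ kills this module, then modulo $T_N$ the scalar matrix $a\cdot1_3$ is a column times a row. Taking a $2\times2$ minor gives $a^2\in(T_N)$.

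For every $j$, Chebotarev's theorem gives a prime $N\equiv1\pmod8$ with $T_N\in(X,Y)^{2j}$. For that prime, the annihilator of $\bar J/\bar J^2$ is a nonzero ideal contained in the $j$th power of the maximal ideal of $\bar A/\bar J$. A Noetherian local ring has finitely many minimal primes, so it has such a minimal prime for only finitely many $j$. Hence infinitely many isomorphism classes occur. ∎
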